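# Rotatable electric fields of optimal order of homogeneity for ultracold polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how homogeneous an electric field can be when $N$ parallel electrodes must be able to point it in every transverse direction. A system has order $n$ if, for every direction, the field varies only as $O(r^n)$ with the distance $r$ from the trap centre. The eight-electrode design of Gempel *et al* has order 4, and a regular octagon of rods has order 6. We prove that the highest order for $N\ge3$ conductors of arbitrary cross-section in vacuum is exactly $2N-5$, asymptotically twice the value $N-2$ of the regular polygon. Four electrodes therefore suffice to cancel gradient and curvature in all directions, and eight can reach order 11. The construction uses two plates and blades in their midplane, and its field is known in closed form. A symmetric version with eight electrodes has order 10, at the cost of a small clear aperture. We also solve the case in which all electrodes lie on two windows, in the gapless approximation.

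## 1. Introduction

Ultracold polar molecules give access to many-body physics with long-range, anisotropic interactions [1]. A static electric field sets the size and orientation of their dipoles, and it can shield them from collisional loss [2, 3]. Through the Stark effect, every spatial variation of this field also acts as an unwanted potential. Experiments thus need a strong field that stays homogeneous while it is rotated. Each electrode requires its own high-voltage connection, so this should be achieved with few electrodes.

Several solutions are in use. Gempel *et al* [4] found that a rectangle of four rods cannot remove the curvature of both the horizontal and the vertical field. They removed both with eight strips of indium tin oxide (ITO) on two windows, and reported a relative variation below $10^{-6}$ over the trap. By the mirror symmetry of that design, its leading error is of fourth order in the distance from the centre. The KRb apparatus of [2] has two ITO plates and four rods, and retains a significant curvature when the field is horizontal. Recent experiments on neutral molecules [3] and molecular ions [5] use octagons of rods, whose leading error is of sixth order. Related segmented deflectors are known in electron optics [6].

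A regular polygon of $N$ electrodes gives order $N-2$. We know of no earlier system of straight conductors that exceeds this value, and of no earlier limit valid for arbitrary cross-sections.

Here we show that **the highest order attainable with $N\geq3$ parallel conductors in vacuum is exactly $2N-5$**. The limit concerns conductors that are uniform along their length. It does not apply to shaped dielectrics, to resistive films, or to electrodes patterned along the axis such as Schlesinger's deflection yokes [7]. All numbers given for the new designs are evaluations of the formulas below. We report no simulation or measurement.

Section 2 defines the measure of homogeneity. Section 3 derives the limit. Section 4 passes from rods to coated windows and then to the geometry that reaches the limit. Section 5 summarizes the results.

## 2. Molecules in a Rotatable Field

The electrodes extend along $y$. We write $\zeta=x+iz$ and place the trap at $\zeta=0$. The cross-sections of the electrodes are $N$ disjoint closed regions, each bounded by a Jordan curve. One of them may be the exterior of its curve. It then represents the chamber wall and is counted in $N$. If there is no wall, the potential is required to be bounded at infinity.

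In the vacuum region $\Omega$ the potential $\varphi$ is harmonic, and it is constant on each electrode. The normalized complex field

$$F=\frac{\mathcal E_x-i\mathcal E_z}{E_0}=-\frac{2}{E_0}\,\partial_\zeta\varphi \tag{1}$$

is holomorphic in $\Omega$. Along a conductor, $\mathrm{Re}(F\,d\zeta)=0$.

To first order, a molecule with induced dipole moment $d$ sees the potential $-dE_0(|F|-1)$. For NaK at $E_0=10$ kV/cm one has $d\approx1.9$ Debye [4], so $dE_0$ corresponds to about 10 GHz. A relative variation of $10^{-6}$ is therefore still a shift of about 10 kHz.

The *order* of an electrode system is the largest $n$ with the following property: for every angle $\theta$ there are voltages for which $F(0)=e^{-i\theta}$ and $|F|=1+O(|\zeta|^n)$. Order 2 means that there is no gradient, and order 3 that there is no curvature either.

Since $\log|F|=\mathrm{Re}\log F$, the first non-constant Taylor term of $F$ always appears in $|F|$. The condition is thus equivalent to $F=e^{-i\theta}+O(\zeta^n)$. By superposition it suffices to find a horizontal field $F_h=1+O(\zeta^n)$ and a vertical field $F_v=-i+O(\zeta^n)$.

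For any two voltage settings with fields $F_h$ and $F_v$, we write

$$F_\theta=F_h\cos\theta+F_v\sin\theta=Ae^{-i\theta}+Be^{i\theta},\qquad A=\frac{F_h+iF_v}{2},\quad B=\frac{F_h-iF_v}{2}. \tag{2}$$

The part $A$ turns with the intended field and the part $B$ turns against it. The worst error over all directions and over a trap of radius $r$ is

$$\delta(r)=\max_{\theta,\ |\zeta|\le r}\left|F_\theta-e^{-i\theta}\right|=\max_{|\zeta|\le r}\left(|A-1|+|B|\right). \tag{3}$$

It controls both the magnitude and the direction of the field.

## 3. The Limit Set by the Number of Electrodes

### 3.1. Zeros of the counter-rotating field

Assume only that $|A(0)|>|B(0)|$. We show that

$$f=B/A\quad\text{has at most } 2N-5 \text{ zeros in }\Omega, \tag{4}$$

counted with multiplicity. In the theory of harmonic maps $f$ is called the dilatation. Sheil-Small [8] studied it for piecewise constant data on a single circle.

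The region $\Omega$ can be mapped conformally onto a bounded region with $N$ analytic boundary curves [9]. The potentials, the differentials $F\,d\zeta$ and the ratio $f$ are preserved by this map. For the proof of (4) we may therefore assume that $\Omega$ has this form. The fields then extend holomorphically across the boundary by reflection.

We first count the zeros of $AB$ by the standard argument for differentials on a multiply connected region. On the boundary, $F_h\,d\zeta$ and $F_v\,d\zeta$ are imaginary. Hence $B\,d\zeta=-\overline{A\,d\zeta}$, and

$$|A|=|B|,\qquad AB\,(d\zeta)^2=-|A\,d\zeta|^2\qquad\text{on }\partial\Omega. \tag{5}$$

In particular, $B$ does not vanish identically.

The tangent $d\zeta$ turns by $2\pi$ along the outer curve and by $-2\pi$ along each of the $N-1$ inner curves. By (5), the argument of $AB$ increases in total by $2\pi(2N-4)$. Any zeros on the boundary are bypassed on small half-circles inside $\Omega$, and these give negative contributions. The argument principle thus shows that $A$ and $B$ together have at most $2N-4$ zeros in $\Omega$.

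At least one of these zeros belongs to $A$. To see this, note that $|A|^2-|B|^2=\mathrm{Im}(F_h\overline{F_v})$ is the Jacobian of the two potentials, divided by $E_0^2$. Since $\varphi_v$ is constant on each boundary curve, Stokes' theorem gives

$$E_0^2\int_\Omega\left(|A|^2-|B|^2\right)dx\,dz=\oint_{\partial\Omega}\varphi_h\,d\varphi_v=0. \tag{6}$$

The integrand is positive at the trap centre, so $|f|>1$ somewhere in $\Omega$. On the boundary $|f|=1$, because common zeros of $A$ and $B$ cancel there by (5). By the maximum principle, $f$ has a pole in $\Omega$. This pole is a zero of $A$, which proves (4).

A system of order $n$ has $f=O(\zeta^n)$. Therefore

$$n\le 2N-5. \tag{7}$$

### 3.2. A trapping volume of finite size

One could also spread the error over the trap instead of cancelling Taylor coefficients. This does not improve the exponent. Let $\Omega$ lie in the disc $|\zeta|<R$ and contain the disc $|\zeta|\le r$. Then any two voltage settings satisfy

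$$\delta(r)\ge(r/R)^{2N-5}. \tag{8}$$

For the proof we may assume $\delta=\delta(r)<1$. On the smaller disc,

$$|B|\le\delta-|A-1|\le\delta\,(1-|A-1|)\le\delta\,|A|.$$

Thus $|f|\le\delta$ there, and (4) applies. Let $a_i$ be the zeros of $f$, let $b_j$ be its poles, and let $g\geq 0$ be the Green function of $\Omega$. Since $|f|=1$ on the boundary,

$$\log|f(\zeta)|=-\sum_i g(\zeta,a_i)+\sum_j g(\zeta,b_j)\ge-\sum_i g(\zeta,a_i).$$

Each $g(\zeta,a_i)$ is at most the Green function of the disc of radius $R$. The mean of the latter over the circle $|\zeta|=r$ is $\log[R/\max(r,|a_i|)]\le\log(R/r)$. Averaging over this circle gives $\log\delta\ge-(2N-5)\log(R/r)$, which is (8).

## 4. Design of an Electrode Configuration that Reaches the Limit

We begin with the usual geometries and show why they stop at $N-2$. From section 4.2 on, two windows or plates lie at $z=\pm h$, and $\ell=2h/\pi$. Numerical values refer to the parameters of [4]: $2h=22$ mm, $E_0=10$ kV/cm and $r=0.1$ mm.

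### 4.1. Rods

Thin rods at positions $\zeta_j$ give $F=\sum_j q_j/(\zeta-\zeta_j)$, with real $q_j$ that sum to zero. Over the common denominator, the numerator of $B$ has degree at most $N-2$. It is not zero, because the residues of $B$ are the complex conjugates of those of $A$. Thin rods therefore have order at most $N-2$, wherever they are placed.

A regular polygon of radius $R$ reaches this value, with

$$A=\frac1{1-(\zeta/R)^N},\qquad B=\frac{(\zeta/R)^{N-2}}{1-(\zeta/R)^N}. \tag{9}$$

Shaping the rods of a regular polygon does not raise the order. Consider $M\ge3$ rods that are permuted cyclically by the rotation $\omega=e^{2\pi i/M}$, with or without a wall of the same symmetry. The complex potential $W=-(\varphi_h+i\varphi_v)/E_0$ satisfies $\partial_\zeta W=A$ and $\partial_\zeta\overline W=B$.

Replacing $W$ by $M^{-1}\sum_j\omega^{-j}W(\omega^j\zeta)$ gives another allowed voltage setting of at least the same order. After this averaging, $B$ contains only the powers $\zeta^{M-2},\zeta^{2M-2},\dots$ An order above $M-2$ would thus require a zero of multiplicity at least $2M-2$. But (4), with $N\le M+1$, allows at most $2M-3$. In particular, no regular octagon exceeds order 6.

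### 4.2. Strips on the windows

Next we cover each window with $K+1$ strips, so that $N=2K+2$. In this subsection only, we neglect the width of the cuts between the strips. This is the gapless approximation used for surface ion traps [10, 11]. We follow Wesenberg's idea [10] of mapping equally spaced cuts on a cylinder to a planar geometry.

The function $u=\tanh(\zeta/2\ell)$ maps the space between the windows onto the unit disc, and the strips onto $N$ arcs. Every field has the form $F\,d\zeta=\sum_j ic_j\,du/(u-u_j)$. Here the $u_j$ are the $N$ ends of the arcs, and the real $c_j$ are proportional to the voltage steps, which sum to zero. The degree count of section 4.1 again gives $n\le N-2$ (compare [8]).

Equality is reached as follows. One voltage per window gives $F_v=-i$ exactly. For the horizontal field we take

$$F_h=\frac{1-u^{2K}}{1+u^{2K}}. \tag{10}$$

On the windows, $u=e^{i\chi}$ with $\cos\chi=\tanh(x/\ell)$, and $F_h=-i\tan K\chi$ is imaginary. The potential is therefore constant between the poles. At each pole it drops by $\pi E_0$ times the modulus of the residue in $\zeta$. Since $|dx/d\chi|=\ell/|\sin\chi|$, the cuts and voltage steps on both windows are

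$$x_j=\ell\,\mathrm{artanh}(\cos\chi_j),\qquad \Delta V_j=\frac{2hE_0}{K\sin\chi_j},\qquad \chi_j=\frac{(2j-1)\pi}{2K},\quad j=1,\dots,K. \tag{11}$$

The order is $2K=N-2$. The inequality $|\tanh s|\le\tan|s|$, valid for $|s|<\pi/2$, gives

$$\delta(r)\le\frac{2\rho^{2K}}{1-\rho^{2K}},\qquad\rho=\tan(r/2\ell). \tag{12}$$

Six strips thus reach the order 4 of [4], and eight reach order 6. For eight strips the cuts lie at $x=0$ and $\pm9.22$ mm. The inner and outer strips carry $\pm3.67$ kV and $\pm18.3$ kV.

The same formulas give every direction in three dimensions. We cut the windows also at $y=x_j$. For any unit vector $\mathbf e$, the potential $e_x\varphi_h(x,z)+e_y\varphi_h(y,z)-e_zE_0z$ is constant on each of the resulting pads. Its field differs from $E_0\mathbf e$ by at most $\sqrt2\,\delta E_0$. With nine pads per window, the relative error over the trap is below $8\times10^{-9}$.

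These results require cuts much narrower than $h$. The 7 mm gaps that [4] keeps against discharges at full field do not meet this condition. The next geometry is exact with finite gaps.

### 4.3. Plates and blades

We leave the two plates uncut and place thin conducting strips, which we call blades, in the midplane $z=0$. Grounded blades lie on an equipotential of the capacitor and, like ordinary guard electrodes, do not disturb it. With the plates at $\mp E_0h$ we thus have $F_v=-i$ exactly. All blade positions and voltages remain free for shaping the horizontal field.

The variable

$$t=\coth(\zeta/\ell) \tag{13}$$

maps the channel $|z|<h$ one-to-one onto the extended plane outside $[-1,1]$. Each plate goes to $(-1,1)$, and the two halves of the midplane go to $t>1$ and $t<-1$. The trap centre goes to infinity, with $t\approx\ell/\zeta$.

Let $S(t)$ be a real polynomial of degree $n$ with three properties:

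1. The set $J=\{t\in\mathbb C: S(t)\in[0,1]\}$ is real.
2. On $[-1,1]$ one has $0\le S<1$.
3. The zeros of $S-1$ are simple.

Such polynomial preimages of an interval are a standard source of solvable problems in potential theory [12]. We put the blades at the points of the midplane where $t\in J$, and set

$$F_h=\left(1-\frac1{S(t)}\right)^{-1/2}, \tag{14}$$

with the principal branch.

This is an exact electrostatic field of the system. Outside $J$, the radicand is finite and avoids $(-\infty,0]$, so $F_h$ is holomorphic and single-valued in the vacuum. On $J$ we have $F_h^2=S/(S-1)\le0$. The tangential field therefore vanishes on both plates and on both faces of every blade. The blade edges are the zeros of $S-1$, where $F_h$ has the usual integrable inverse square-root singularity.

A loop around a blade can be contracted onto its two faces, where $\mathrm{Re}(F_h\,d\zeta)=0$. Hence

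$$\varphi_h=-E_0\,\mathrm{Re}\int F_h\,d\zeta \tag{15}$$

is single-valued and constant on every conductor. It is even in $z$, so both plates have the same potential, which we set to zero. Equation (15) then gives the blade voltages. By property 2, $F_h$ stays bounded as $|x|\to\infty$. Thus $\varphi_h$ is the unique bounded solution for these voltages.

Near the trap, $F_h=1+1/(2S)+\dots=1+O(\zeta^n)$. The order is therefore the number of blade edges. A finite blade supplies two edges for one electrode, which is the origin of the gain over rods.

It remains to choose $S$. Let $T_k$ be the Chebyshev polynomial of odd degree $k$, and fix $0<\beta<\pi/2$. We use two elementary facts: $|T_k(\sin\alpha)|=|\sin k\alpha|$, and $T_k$ takes values in $[-1,1]$ only on $[-1,1]$.

**One-sided blades.** For odd $n$, take

$$S(t)=\frac{T_n\left(\sqrt{(t+1)/L}\right)^2}{\sin^2\beta},\qquad L\sin^2(\beta/n)>2. \tag{16}$$

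This is a polynomial of degree $n$ in $t$. With $t=L\sin^2\alpha-1$, the set $J$ consists of the disjoint intervals

$$0\le\alpha\le\beta/n\qquad\text{and}\qquad|\alpha-j\pi/n|\le\beta/n,\quad j=1,\dots,(n-1)/2.$$

Their end points other than $t=-1$ are $n$ distinct zeros of $S-1$. By the condition on $L$, the first interval extends beyond $t=1$. Properties 1–3 therefore hold.

The first interval gives the two plates and one semi-infinite blade. The others give $(n-1)/2$ finite blades. Hence $N=(n+5)/2$, that is,

$$n=2N-5\qquad\text{for every }N\ge3. \tag{17}$$

**Symmetric blades.** For odd $k$, take

$$S(t)=\frac{T_k(t/L)^2}{\sin^2\beta},\qquad L\sin(\beta/k)>1. \tag{18}$$

With $t=L\sin\alpha$, the set $J$ consists of the $k$ disjoint intervals $|\alpha-j\pi/k|\le\beta/k$, where $|j|\le(k-1)/2$. Their $2k$ end points are the zeros of $S-1$, and properties 1–3 hold again.

The central interval gives the two plates and two semi-infinite blades. The others give $k-1$ finite blades. Hence $N=k+3$ and

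$$n=2k=2N-6. \tag{19}$$

This is the best possible order for a system that is symmetric under $\zeta\to-\zeta$. Indeed, the averaging of section 4.1 with $\omega=-1$ makes $A$ and $B$ even, so such a system has even order.

For the symmetric family the error is easily bounded. If $|\zeta|\le r<h$, then $|t|\ge\cot(r/\ell)$. Pairing opposite zeros of $T_k$ shows that $|T_k(s)|\ge T_k(|s|)$ for $|s|\ge1$. The series of $(1-s)^{-1/2}$ has positive coefficients. For $\cot(r/\ell)\ge L$ it follows that

$$\delta(r)\le(1-\sigma)^{-1/2}-1,\qquad\sigma=\frac{\sin^2\beta}{T_k\left(L^{-1}\cot(r/\ell)\right)^2}. \tag{20}$$

### 4.4. Electrodes of finite size and thickness

The systems (16) and (18) are infinitely wide and have sharp edges. We now show that their order is kept exactly by nearby systems inside a finite chamber, with rounded blades of positive thickness. These belong to the class of section 2, so this step completes the proof that (7) is sharp. We use units with $h=1$.

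**Moving the edges.** Let $p(t)=p_1t+\dots+p_nt^n$, with real coefficients in a small closed ball $\mathcal P$ about zero. Define

$$F_p^2=\frac{S}{S-1+p}. \tag{21}$$

The $n$ simple real zeros of the denominator move continuously with $p$. They define shifted intervals $J_p$, on which $F_p^2\le0$. The function $F_p^2$ has no zeros or poles elsewhere, and on each interval it has equally many of both, counted with multiplicity. It therefore has a single-valued square root outside $J_p$ that is positive at $t=\infty$.

As in section 4.3, $F_p$ is an exact field of the shifted blades. Their voltages $V_j(p)$ depend continuously on $p$.

Now $F_p^{-2}-1=p/S+O(\zeta^n)$, and $t^j/S$ vanishes at $\zeta=0$ to order exactly $n-j$. The Taylor coefficients of $F_p^{-2}-1$ of orders $0,\dots,n-1$ thus form a vector $\Lambda p$, where $\Lambda$ is an invertible real matrix.

**Thickening and truncating.** For small $\varepsilon>0$ we change the geometry as follows:

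- Each plate becomes the set of points within distance 1 of the segment $|x|\le1/\varepsilon$, $z=\pm2$.
- The left semi-infinite blade, if there is one, is cut off at $x=-1/\varepsilon$.
- Each blade is replaced by the set of points within distance $\varepsilon$ of it.
- A wall $|\zeta|\ge2/\varepsilon$ is added. It forms one electrode with the right semi-infinite blade.

There are still $N$ electrodes, and we keep their voltages for both field directions.

We compare the new and old potentials in the vacuum part of the rectangle $|x|<1/\varepsilon$, $|z|<1$. Their difference vanishes on the plates. On the blades it is at most $C\sqrt\varepsilon$, because the old field has at worst inverse square-root singularities. On the two ends it is at most $C$, because both potentials lie between the extreme electrode voltages. The constant $C$ does not depend on $\varepsilon$ or on $p\in\mathcal P$.

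Since $\cos1>1/2$, the maximum principle bounds the modulus of the difference by the harmonic function

$$C\sqrt\varepsilon+2C\,\frac{\cosh x\,\cos z}{\cosh(1/\varepsilon)}. \tag{22}$$

As $\varepsilon\to0$, the Taylor coefficients of the new fields $\tilde F_h$ and $\tilde F_v$ at the centre therefore tend to those of $F_p$ and $-i$, uniformly in $p$.

**Matching the two directions.** Let $\Phi_\varepsilon(p)$ be the vector of Taylor coefficients of orders $0,\dots,n-1$ of $(i\tilde F_v/\tilde F_h)^2-1$. It is real by the mirror symmetry $z\to-z$.

It is also continuous in $p$. Indeed, every boundary point touches a disc of radius $\varepsilon$ inside its electrode, which bounds the field uniformly in $p$ at fixed $\varepsilon$. A small shift of the edges and voltages then changes the potential only slightly, by the maximum principle.

We have shown that $\Phi_\varepsilon(p)\to\Lambda p$ uniformly. For small $\varepsilon$, the continuous map $p\mapsto p-\Lambda^{-1}\Phi_\varepsilon(p)$ thus sends $\mathcal P$ into itself. Brouwer's fixed-point theorem gives a $p$ with $\Phi_\varepsilon(p)=0$, and this $p$ tends to zero with $\varepsilon$. Both $\tilde F_h$ and $i\tilde F_v$ are close to 1 at the centre, so

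$$\tilde F_h=i\tilde F_v+O(\zeta^n). \tag{23}$$

**Removing the common error.** The remaining error is the same for both directions, and a small bending of the electrodes removes it. The function $v=\zeta/(\zeta-2i)$ has a simple zero at the centre. Solving order by order, we find unique coefficients $c_j$ such that

$$\psi(\zeta)=\zeta+\sum_{j=1}^nc_jv^j\qquad\text{satisfies}\qquad\psi'=i\tilde F_v+O(\zeta^n). \tag{24}$$

They tend to zero with $\varepsilon$, because $i\tilde F_v\to1$.

The pole of $v$ lies inside the upper plate. On the set $|\zeta-2i|\ge1/2$ we have $|v|\le5$ and $|v(\zeta)-v(\zeta')|\le8|\zeta-\zeta'|$. For small $\varepsilon$, the function $\psi-\zeta$ has Lipschitz constant below 1 on this set. Hence $\psi$ is one-to-one and conformal on a neighbourhood of the closed vacuum region.

The images of the $N$ boundary curves define the final electrodes. The functions $\varphi\circ\psi^{-1}$ are harmonic between them and constant on each. Their fields are $\tilde F/\psi'$. By (23) and (24), these equal $1+O(\zeta^n)$ and $-i+O(\zeta^n)$.

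Applied to (16), this gives for every $N\ge3$ an enclosed system of order $2N-5$ with bounded surface fields. The limit (7) and the exponent in (8) are therefore sharp. In particular, four electrodes are necessary and sufficient to cancel gradient and curvature in every direction.

### 4.5. Final configuration of eight electrodes

The one-sided family brings a blade very close to the molecules. For $N=8$ and $2h=22$ mm the distance is below 0.1 mm. For an apparatus we therefore prefer the symmetric family (18), which gives up one order.

We choose $k=5$, $\beta=60^\circ$ and $L=6$. The edges lie at $|x|=\ell\,\mathrm{arcoth}(6\sin\alpha)$, with $\alpha=84^\circ,60^\circ,48^\circ,24^\circ$ and $12^\circ$. The voltages follow from (15). For the outer blades, the uniform field at large $|x|$ gives directly $|V|=E_0h\sqrt{S(1)/(1-S(1))}$. Table 1 lists the result.

**Table 1.** Blades of the tenth-order system. For a field of 10 kV/cm at angle $\theta$ to the $x$ axis, the blades at $\pm x$ carry $\mp V\cos\theta$. The plates at $z=\pm11$ mm carry $\mp11\sin\theta$ kV.

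| Blade pair | Distance from centre (mm) | $V$ (kV) |
|---|---|---|
| inner | 1.185 to 1.365 | 1.2 |
| middle | 1.598 to 3.049 | 1.9 |
| outer | beyond 7.725 | 18.4 |

A six-electrode version has $k=3$, $\beta=60^\circ$ and $L=4$. Its inner blades run from 1.82 to 2.88 mm and carry 2.0 kV. Its outer blades start at 6.52 mm and carry 14.4 kV.

The blades also supply the vertical gradient $G$ needed to address single lattice layers. Let $Q=T_k(t/L)/\sin\beta$, and let $q(t)$ be the polynomial part at infinity of $(G\ell/E_0)\,Q(t)\,\mathrm{arcoth}\,t$. This product is even in $t$, so the remainder is $O(t^{-2})$. Hence

$$F_g=\frac{qF_h}{Q}=\frac{q}{\sqrt{Q^2-1}}=\frac{G\zeta}{E_0}+O(\zeta^{k+2}). \tag{25}$$

The function $F_g$ is imaginary on $J$, so it is an exact field by the argument of section 4.3. Added to $F_v$, it gives $\mathcal E_z=E_0-Gz$, with an error of seventh order for $k=5$.

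For this gradient the outer blades differ from the mean plate voltage by $E_0h|q(1)|/\sqrt{1-S(1)}$. At $G=3$ kV/cm² this is 3.7 kV, compared with the 8.46 kV used in [4].

**Table 2.** Comparison for a window spacing, or octagon diameter, of 22 mm. The first row is the value reported in [4] for a finite device. The other rows follow from (9), (12) and (20) for ideal cross-sections.

| Geometry | $N$ | Order | Clear radius (mm) | Error at $r=0.1$ mm | Radius with error $10^{-6}$ (mm) |
|---|---|---|---|---|---|
| ITO strips [4] | 8 | 4 | 11 | $<10^{-6}$ | – |
| Octagon of thin rods | 8 | 6 | 11 | $5.6\times10^{-13}$ | 1.1 |
| Gapless strips, $K=2$ | 6 | 4 | 11 | $5.2\times10^{-9}$ | 0.37 |
| Gapless strips, $K=3$ | 8 | 6 | 11 | $2.7\times10^{-13}$ | 1.2 |
| Blades, $k=3$ | 6 | 6 | 1.8 | $8.2\times10^{-10}$ | 0.32 |
| Blades, $k=5$ | 8 | 10 | 1.2 | $3.2\times10^{-14}$ | 0.53 |

Table 2 shows both the gain and its cost. The tenth-order system keeps the error below $10^{-6}$ over about 45% of its clear radius, against 10% for the octagon. An octagon with the same clear radius would have an error of $3.6\times10^{-7}$ over the trap, seven orders of magnitude more. At fixed window spacing, however, the octagon and the eight gapless strips leave more free space and a wider region at the $10^{-6}$ level.

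The blades would require the atoms to be transported in along $y$, and the uncut plates have no opening for infrared beams. In a real device, alignment errors, stray charges and the finite length along $y$ will add low-order terms far above the smallest entries of the table. We have not analysed these effects.

## 5. Conclusion

We have shown that $N$ parallel conductors can produce a rotatable field that is homogeneous to order $2N-5$, and to no higher order. For eight electrodes this raises the order from 4 in [4], and from 6 in the regular octagon, to 11. The limit also holds as a bound on the error over a finite trap. Thin rods, regular polygons and gapless window strips are all restricted to $N-2$, and the strip pattern (11) reaches that value.

The gain comes from blades that leave the vertical field unchanged and contribute two orders each to the horizontal field. Their positions, their voltages and a gradient for layer addressing all follow from one Chebyshev polynomial. The geometry is most suited to experiments in which the electrodes are close to the molecules in any case, such as stacked chip structures. It remains open which order can be reached when the clear aperture and the peak voltage are both prescribed.
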